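\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{A short proof of the Clebsch-Gordan formulae\\ for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tl}{\mathsf{t}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Herschend decomposed the point-wise tensor product of any two indecomposable modules over a string algebra. We give a short, self-contained proof of his formulae. It consists of one lemma on infinite walks, the distributive law and a change of basis. No result from representation theory is used, and the ground field is arbitrary.
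\end{abstract}

\section{Introduction}
Strings and bands go back to the work of Gelfand and Ponomarev on the Lorentz group \cite{GP}, where they describe pairs of nilpotent operators that annihilate each other. They are now known to account for all finite dimensional indecomposable modules over any string algebra \cite{WW}, \cite{BR}.

Such modules are representations of a quiver, so they can be tensored at each vertex and each arrow. The Clebsch-Gordan problem asks for the indecomposable summands of the product. For an invertible operator it concerns Kronecker products of Jordan blocks, which Aitken decomposed in characteristic zero \cite{Ait}. Herschend treated quivers of type $\tilde{\mathbb{A}}$ in \cite{H05}, the algebras of Gelfand and Ponomarev in \cite{H07}, and finally all string algebras in \cite[Theorem 3]{H10}. A string or band has a shape, which is a line or a cycle mapping to the quiver, and his answer is read off from the fibre product of the two shapes:
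\begin{itemize}
\item Each linear component of the fibre product contributes copies of one string.
\item There are no other summands, except when the factors are bands of the same shape. The diagonal then contributes bands of that shape.
\end{itemize}

The proof in \cite{H10}, which is the only one we know, has three stages. First, a projection formula and a base change formula for pull-up and push-down functors move the product to the fibre product (Propositions 2 and 3 and Corollary 1 there). Next, the components are determined, with separate arguments for the diagonal, a linear factor, a loop and a longer cycle (Lemma 1 and Propositions 4 and 5). Last, the summands are identified from the classification in type $\mathbb{A}$ and the solution in type $\tilde{\mathbb{A}}$.

In this paper we prove the same result, Theorem \ref{CG} below, more directly. The first stage reduces to multiplying out two sums. The cases of the second are all covered by Lemma \ref{walk}, which says that the word spelled by an infinite walk determines the shape in which the walk runs. The two results quoted in the third are replaced by a choice of basis.

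The approach remains indebted to \cite{H10}. The fibre product is part of the statement, and the proof of Proposition 5 there already bounds valences and rotates a cycle to produce an automorphism. Writing a push-down as a sum over arrows follows Kinser and Schiffler \cite{KS}. Kleinau \cite{Kl} studies the same fibre products for representations over $\mathbb{F}_1$, and for graphs they go back to Stallings \cite{St}. Lemma \ref{walk} is a form of the classical fact that a word has a unique primitive root \cite{LS}. Our contribution is the shorter route through these ideas.

\section{Preliminaries}
Let $\Bbbk$ be a field. Quivers are finite and may have loops and multiple arrows. A quiver $Q$ has vertex set $Q_0$ and arrow set $Q_1$, and an arrow $\alpha$ runs from its tail $\tl\alpha$ to its head $\hd\alpha$. A $\Bbbk Q$-module $m$ consists of finite dimensional vector spaces $m(q)$, $q\in Q_0$, and linear maps $m(\alpha):m(\tl\alpha)\to m(\hd\alpha)$, $\alpha \in Q_1$. The tensor product is given by
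\[
(m\otimes m')(q)=m(q)\otimes m'(q),\qquad (m\otimes m')(\alpha)=m(\alpha)\otimes m'(\alpha).
\]
We write $d\,m$ for the direct sum of $d$ copies of $m$.

Let $J_\lambda(s)$ be the Jordan block of size $s$ and eigenvalue $\lambda\neq0$. The matrix $J_1(s)\otimes J_1(t)$ is unipotent. Denote the sizes of its Jordan blocks by $(l_k)_{k\in I_{st}}$. Since $J_\lambda(s)$ is similar to $\lambda J_1(s)$, we have, as noted in \cite{DH}, a similarity
\begin{equation}\label{jordan}
J_\lambda(s)\otimes J_\mu(t)\sim\bigoplus_{k\in I_{st}}J_{\lambda\mu}(l_k).
\end{equation}
Thus the $l_k$ are the numbers in terms of which the formulae of \cite{H10} are stated. In characteristic zero they are $s+t-1,s+t-3,\ldots,|s-t|+1$ by \cite{Ait}, but their values play no part in the proof.

A \emph{step} in a quiver is an arrow $a$ or its formal inverse $a^{-1}$, which runs from $\hd a$ to $\tl a$. We set $(a^{-1})^{-1}=a$ and let morphisms of quivers act on steps by $F(a^{-1})=(Fa)^{-1}$. The \emph{valence} of a vertex is the number of steps starting there. A quiver is \emph{linear} if its underlying graph is a line, possibly a single vertex, and \emph{cyclic} if it is a cycle on $n\geq1$ vertices. These are exactly the connected quivers with all valences at most two.

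An \emph{infinite walk} is a sequence of steps $(c_i)_{i\in\mathbb{Z}}$ with $\hd c_i=\tl c_{i+1}$ and $c_{i+1}\neq c_i^{-1}$ for all $i$. A linear quiver has none, because a walk that cannot turn back reaches an end. In a cyclic quiver with $n$ vertices the infinite walks are those that go round and round in one direction. For these $c_{i+n}=c_i$, and any $n$ consecutive steps leave each vertex once and cross each arrow once.

\section{Methods}
A \emph{shape} over $Q$ is a pair $\bF=(F,P)$, where $F:P\to Q$ is a morphism of quivers that is injective on the steps starting at any one vertex. Equivalently, distinct arrows with the same image have distinct tails and distinct heads, which is the definition in \cite{H10}. An isomorphism $(F,P)\to(F',P')$ is an isomorphism of quivers $\sigma:P\to P'$ with $F'\sigma=F$. The shape $\bF$ is \emph{linear} if $P$ is linear. It is \emph{cyclic} if $P$ is cyclic and the identity is the only automorphism of $\bF$.

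\begin{lem}\label{walk}
Let each of $\bF=(F,P)$ and $\bF'=(F',P')$ be a linear or cyclic shape. Suppose that $(c_i)$ and $(c'_i)$ are infinite walks in $P$ and $P'$ with $Fc_i=F'c'_i$ for all $i$. Then both shapes are cyclic, and $c_i\mapsto c'_i$ defines an isomorphism $\bF\to\bF'$.
\end{lem}
\begin{proof}
Both quivers carry an infinite walk, so they are cyclic, say with $n$ and $n'$ vertices. If $n=n'$, then $\tl c_i\mapsto\tl c'_i$ and $c_i\mapsto c'_i$ identify the two underlying cycles. Since $Fc_i=F'c'_i$, this identification preserves the directions of the arrows and commutes with the maps to $Q$, as required.

In general $Fc_{i+n'}=F'c'_{i+n'}=F'c'_i=Fc_i$. So the case just proved applies to the two walks $(c_i)$ and $(c_{i+n'})$ in $P$, and $c_i\mapsto c_{i+n'}$ is an automorphism of $\bF$. It must be the identity, whence $n$ divides $n'$. By symmetry $n=n'$.
\end{proof}

The \emph{fibre product} $\bF\times\bF'$ of two shapes $(F,P)$ and $(F',P')$ is the quiver with vertices the pairs of vertices $(x,x')$ such that $Fx=F'x'$, and arrows the pairs of arrows $(a,a')$ such that $Fa=F'a'$. Tails and heads are taken coordinate-wise, and a pair is mapped to $Q$ by taking the common image of its entries. The steps are the pairs of steps $(c,c')$ with $Fc=F'c'$. By the definition of a shape:
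\begin{quote}
$(*)$\quad A step $(c,c')$ starting at a given vertex is determined by any one of $c$, $c'$ and $Fc=F'c'$.
\end{quote}
In particular each connected component is a shape over $Q$. Let $\cL(\bF,\bF')$ be the set of linear components, where distinct components count separately even if they are isomorphic. If $\bF=\bF'$, the pairs $(x,x)$ and $(a,a)$ form a copy $\Delta$ of $P$, the \emph{diagonal}.

\begin{pro}\label{comp}
Let each of $\bF$ and $\bF'$ be a linear or cyclic shape. Unless they are cyclic and isomorphic, every component of $\bF\times\bF'$ is linear. If $\bF=\bF'$ is cyclic, then $\Delta$ is a component and all the others are linear.
\end{pro}
\begin{proof}
By $(*)$ all valences in $\bF\times\bF'$ are at most two. Hence a non-linear component $C$ is cyclic, and we may take an infinite walk $(c_i,c'_i)$ round it. The steps $(c_{i+1},c'_{i+1})$ and $(c_i,c'_i)^{-1}$ are distinct and start at the same vertex, so by $(*)$ they differ in both coordinates. Thus $(c_i)$ and $(c'_i)$ are infinite walks. By Lemma \ref{walk}, both shapes are cyclic and $C$ is the graph of an isomorphism $\bF\to\bF'$.

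If $\bF=\bF'$ is cyclic, this isomorphism is the identity, so $C=\Delta$. Such a component $C$ exists, since the cycle $\Delta$ cannot lie in a linear component.
\end{proof}

Finally, the \emph{push-down} of a $\Bbbk P$-module $m$ along a shape $(F,P)$ is the $\Bbbk Q$-module
\[
(F_*m)(q)=\bigoplus_{Fx=q}m(x),\qquad (F_*m)(\alpha)=\sum_{Fa=\alpha}m(a),
\]
where $m(a)$ is taken to be zero on all summands other than $m(\tl a)$.

\section{String categories}
Let $\cI$ be an ideal generated by paths in the path category $\Bbbk Q$. The $\Lambda$-modules for $\Lambda=\Bbbk Q/\cI$ are the $\Bbbk Q$-modules on which these paths vanish. One calls $\Lambda$ a \emph{string category}, or string algebra, if it is finite dimensional and the following hold:
\begin{enumerate}
\item At most two arrows start, and at most two arrows end, at any vertex.
\item Any arrow $\alpha$ has $\alpha\beta\notin\cI$ for at most one arrow $\beta$, and $\beta\alpha\notin\cI$ for at most one arrow $\beta$.
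\end{enumerate}
From now on every shape $(F,P)$ is assumed to be compatible with $\cI$, meaning that $F$ sends no path of $P$ into $\cI$. Push-downs are then $\Lambda$-modules. Components of fibre products inherit this property, because their paths project to paths of the factors.

The \emph{string} of a linear shape $\bF=(F,L)$ is $S_\bF=F_*\chi$, where $\chi$ has $\Bbbk$ at every vertex of $L$ and the identity at every arrow. For a cyclic shape $\bG=(G,Z)$, an arrow $\gamma\in Z_1$, a scalar $\lambda\neq0$ and an integer $s\geq1$, the \emph{band} $B_\bG(\lambda,s,\gamma)$ is $G_*B$, where $B$ has $\Bbbk^s$ at every vertex of $Z$, the matrix $J_\lambda(s)$ at $\gamma$ and the identity at every other arrow.

If $\Lambda$ is a string category and $\Bbbk$ is algebraically closed, then the strings and bands are, up to isomorphism, exactly the indecomposable $\Lambda$-modules \cite{WW}, \cite{BR}. This explains why the formulae below solve the Clebsch-Gordan problem. It is not used in proving them.

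\begin{exmp}
Let $Q$ have one vertex and two loops $\alpha,\beta$, and let $\cI$ be generated by $\alpha^3$, $\beta^3$, $\alpha\beta$ and $\beta\alpha$. Consider the cyclic shapes
\[
\bG:\ 0\xrightarrow{\alpha}1\xleftarrow{\beta}0,
\qquad
\bG':\ 0\xrightarrow{\alpha}1\xleftarrow{\beta}2\xrightarrow{\alpha}3\xrightarrow{\alpha}4\xleftarrow{\beta}0,
\]
where the two ends are identified and arrows are marked with their images. Their fibre product consists of four isolated vertices and the linear component
\[
\bH:\ (0,3)\xrightarrow{\alpha}(1,4)\xleftarrow{\beta}(0,0)\xrightarrow{\alpha}(1,1)\xleftarrow{\beta}(0,2)\xrightarrow{\alpha}(1,3).
\]
This component winds more than twice round $\bG$, so it meets the Jordan block on $\bG$ repeatedly. As it does not close up, a change of basis removes all the blocks. The product $B_\bG(\lambda,s,\gamma)\otimes B_{\bG'}(\mu,t,\gamma')$ is the direct sum of $st$ copies of $S_\bH$ and $4st$ copies of the simple module.
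\end{exmp}

\begin{thm}[Herschend]\label{CG}
Let $\bF,\bF'$ be linear shapes and $\bG=(G,Z)$, $\bG'=(G',Z')$ cyclic shapes with $\bG\not\cong\bG'$. Let $\gamma\in Z_1$, $\gamma'\in Z'_1$, $\lambda,\mu\in\Bbbk\setminus\{0\}$ and $s,t\geq1$. Then there are isomorphisms of $\Lambda$-modules
\begin{align*}
S_\bF\otimes S_{\bF'}&\cong\bigoplus_{\bH\in\cL(\bF,\bF')}S_\bH,\\
S_\bF\otimes B_\bG(\lambda,s,\gamma)&\cong\bigoplus_{\bH\in\cL(\bF,\bG)}s\,S_\bH,\\
B_\bG(\lambda,s,\gamma)\otimes B_{\bG'}(\mu,t,\gamma')&\cong\bigoplus_{\bH\in\cL(\bG,\bG')}st\,S_\bH,\\
B_\bG(\lambda,s,\gamma)\otimes B_\bG(\mu,t,\gamma)&\cong\bigoplus_{k\in I_{st}}B_\bG(\lambda\mu,l_k,\gamma)\oplus\bigoplus_{\bH\in\cL(\bG,\bG)}st\,S_\bH.
\end{align*}
\end{thm}
\begin{proof}
Each left hand side has the form $M=E_*m\otimes E'_*m'$, where $E$ and $E'$ are the maps of the two shapes, and $m$ and $m'$ have invertible maps and constant dimensions $r$ and $r'$. Multiplying out gives
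\[
M(q)=\bigoplus_{Ex=q=E'x'}m(x)\otimes m'(x'),\qquad
M(\alpha)=\sum_{Ea=\alpha=E'a'}m(a)\otimes m'(a').
\]
The summands are indexed by the vertices of the fibre product and the terms by its arrows. The term of an arrow maps the summand at its tail isomorphically onto the summand at its head, and kills the others. So the summands belonging to a component $C$ form a submodule $M_C$, and $M=\bigoplus_CM_C$.

If $C=\bH$ is linear, choose a basis of the summand at one end and carry it along the line, using the map of each arrow or its inverse. In the resulting bases every arrow of $C$ acts by the identity matrix of size $rr'$. Hence $M_C\cong rr'S_\bH$.

By Proposition \ref{comp}, the only remaining component is the diagonal $\Delta$ in the fourth formula. The module $M_\Delta$ is the push-down along $G$ of the module with $\Bbbk^s\otimes\Bbbk^t$ at every vertex of $Z$, the map $J_\lambda(s)\otimes J_\mu(t)$ at $\gamma$ and the identity elsewhere. Take the same basis at all vertices, namely one that realises (\ref{jordan}). The identity maps are unchanged, so $M_\Delta\cong\bigoplus_{k\in I_{st}}B_\bG(\lambda\mu,l_k,\gamma)$.
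\end{proof}

As observed in \cite{H10}, these four formulae cover every pair of strings or bands. The tensor product is commutative, and isomorphic shapes may be identified. A change of basis along the cycle moves the block $J_\lambda(s)$, or its inverse, to any chosen arrow, and that inverse is similar to $J_{\lambda^{-1}}(s)$. So two bands of the same shape can always be presented with the same $\gamma$.

The proof used neither the conditions defining a string category nor any property of $\Bbbk$. Moreover, the Jordan blocks may be replaced by arbitrary invertible matrices $A$ and $A'$ of sizes $s$ and $t$. The string summands stay the same, and the diagonal contributes the push-down of the module with $A\otimes A'$ at $\gamma$. This gives the extension to general fields indicated in \cite[Section 2]{H10}.

Finally, the one combinatorial step cannot be dispensed with. Comparing dimensions in Theorem \ref{CG} shows that no vertex lies outside the linear components in the first three cases, and that exactly $|Z_0|$ vertices do in the fourth. The theorem therefore implies Proposition \ref{comp}.

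\end{document}
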